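\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}{Claim}[lemma]
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title{On Choosability with Separation of Planar Graphs\\ with a Forbidden Chorded Cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is \emph{$(k,d)$-choosable} if it can be properly colored from any lists of size $k$ in which adjacent vertices share at most $d$ colors. \v Skrekovski asked whether all planar graphs are $(3,1)$-choosable. We prove this for planar graphs with no chorded $6$-cycle, and for planar graphs with no chorded $7$-cycle. In particular, it suffices to forbid $6$-cycles alone, or $7$-cycles alone. The main tool is a counting condition for colorability, valid in every graph, in which a triangle can count as two edges instead of three.
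\end{abstract}

\section{Introduction}

A \emph{list assignment} $L$ gives each vertex $v$ of a graph $G$ a set $L(v)$ of colors. An \emph{$L$-coloring} is a proper coloring that takes the color of each vertex from its list. We call $L$ a \emph{$(k,d)$-list assignment} if all lists have at least $k$ colors and the lists of adjacent vertices have at most $d$ colors in common. If an $L$-coloring exists for every such $L$, then $G$ is \emph{$(k,d)$-choosable}.

Kratochv\'{\i}l, Tuza, and Voigt~\cite{ktv} introduced this notion. They proved that planar graphs are $(4,1)$-choosable and that triangle-free planar graphs are $(3,1)$-choosable. \v Skrekovski~\cite{riste} asked whether every planar graph is $(3,1)$-choosable. The question is still open (see~\cite{ce}). Choi, Lidick\'y, and Stolee~\cite{cls} settled two further cases.

\begin{theorem}[\cite{cls}]\label{thm:cls}
A planar graph is $(3,1)$-choosable if it has no $4$-cycles, or if it has neither $5$-cycles nor $6$-cycles.
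\end{theorem}

Later work gave the same conclusion for planar graphs with no $4$-cycle adjacent to a $3$- or $4$-cycle~\cite{clw}, with no $5$-cycles and no normally adjacent $4$-cycles~\cite{cfrsw}, and with sufficiently sparse triangles~\cite{cgr}. The result closest to ours is due to Chen, Fan, Wang, and Wang~\cite{cfww}, who forbid $6$-cycles together with adjacent $4$- and $5$-cycles.

A \emph{chorded $\ell$-cycle} is a cycle of length $\ell$ with one more edge between two of its vertices. We prove the following.

\begin{theorem}\label{thm:main}
Let $\ell\in\{6,7\}$. Every planar graph without chorded $\ell$-cycles is $(3,1)$-choosable.
\end{theorem}

\begin{corollary}
Planar graphs without $6$-cycles are $(3,1)$-choosable, and so are planar graphs without $7$-cycles.
\end{corollary}

The case $\ell=6$ contains the second part of Theorem~\ref{thm:cls} and the theorem of~\cite{cfww}. We know of no earlier result on $(3,1)$-choosability with forbidden $7$-cycles. Berikkyzy et al.~\cite{berik} proved $(4,2)$-choosability under the hypothesis of Theorem~\ref{thm:main}, and also for $\ell=5$. We do not answer \v Skrekovski's question in full.

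Our starting point is an orientation argument (see~\cite{ktv,cgr}): if all out-degrees are at most two, then each vertex can avoid the colors it shares with its out-neighbors. This needs at most $2n$ edges on $n$ vertices, whereas planar graphs without $6$-cycles can have about $5n/2$ edges~\cite{ggmpx}. Section~\ref{sec:count} extends the argument by letting a vertex react to the color of a neighbor. The proof uses tight sets in the way familiar from the potential method~\cite{ky}. Section~\ref{sec:main} verifies the resulting inequality by discharging. As in~\cite{farzad,berik}, we group triangles into clusters. Claim~\ref{cl:low} is a reducible configuration from~\cite{cls}, and our doubled edges are related to the iterative construction given there.

\subsection{Preliminaries and Notation}

As in~\cite{cls}, a \emph{$(*,1)$-list assignment} has nonempty lists, and adjacent lists share at most one color. We write $\gamma(uv)$ for the common color of $L(u)$ and $L(v)$, if there is one. A colored vertex \emph{hits} a neighbor $v$ if its color lies in $L(v)$. The separation of the lists gives two facts.
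\begin{enumerate}[(H1)]
\item A vertex that hits both ends of an edge $uv$ has color $\gamma(uv)$.
\item If two adjacent vertices have distinct colors and both hit a third vertex, then neither hits the other.
\end{enumerate}

An \emph{apex} of an edge is a common neighbor of its ends. The \emph{rank} $\rk A$ of a set $A$ of edges is the size of a largest forest in $A$; it is a submodular function. For a cycle $D$ of a plane graph $G$, the subgraph drawn in the closed disc bounded by $D$ is $\Int_D(G)$, and \emph{inside} refers to the open disc. Bounded faces are called \emph{inner}, and $|f|$ is the length of a face or cycle $f$.

\section{Counting with triangles}\label{sec:count}

In this section $G$ is any graph and $L$ is a $(*,1)$-list assignment. A \emph{constraint} is a clique $K$ on two or three vertices, together with at most one \emph{forbidden} $L$-coloring $\psi_K$ of $K$. We require that no vertex of $K$ hits another in $\psi_K$.

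Fix a family of constraints on distinct cliques. For $S\subseteq V(G)$, let $e(S)$ and $m(S)$ be the numbers of edges and of constraints contained in $S$. Let $r(S)$ be the rank of the set of all edges of these constraints, and put
\[
\cost(S)=e(S)+m(S)-r(S).
\]

\begin{lemma}\label{lem:count}
The function $\cost$ is supermodular. If $\cost(S)\le\sum_{v\in S}(|L(v)|-1)$ for every $S\subseteq V(G)$, then $G$ has an $L$-coloring that contains no forbidden coloring.
\end{lemma}

\begin{proof}
Give each constraint $K$ a set of \emph{links}, initially the edges of a spanning tree of $K$. Links of different constraints count as different edges, even if they have the same ends. Let $A(S)$ consist of the links of the constraints contained in $S$, so that $r(S)=\rk A(S)$. We will delete some links, and we always compute $r$ and $\cost$ from those that remain.

Given $S_1$ and $S_2$, call an edge or a constraint \emph{new} if it is contained in $S_1\cup S_2$ but in neither set. Let there be $\alpha$ new edges and $\beta$ new constraints. Every new constraint contains a new edge. So after the new edges are added to $A(S_1)\cup A(S_2)$, each new constraint raises the rank by at most one. Hence
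\begin{align}\label{eq:rank}
r(S_1\cup S_2)&\le \rk\bigl(A(S_1)\cup A(S_2)\bigr)+\alpha+\beta\notag\\
&\le r(S_1)+r(S_2)-r(S_1\cap S_2)+\alpha+\beta,
\end{align}
which says that $\cost$ is supermodular. Call a set \emph{tight} if it satisfies the hypothesis with equality. Unions and intersections of tight sets are tight, and two tight sets give equality throughout~\eqref{eq:rank}.

Delete links one at a time for as long as the hypothesis remains true. Afterwards, each link $\lambda$ is a bridge of $A(S_\lambda)$ for some tight set $S_\lambda$. A constraint is \emph{full} if it still has two links.

\begin{claim}\label{cl:full}
Full constraints are pairwise edge-disjoint.
\end{claim}
\begin{proof}
Suppose that full constraints $T_1$ and $T_2$ share the edge $xy$. Intersecting two sets $S_\lambda$, we obtain a tight set $S_i$ in which both links of $T_i$ are bridges. The four links of $T_1$ and $T_2$ lie on four vertices, so they contain a cycle, and this cycle uses links of both. Therefore $T_1\not\subseteq S_2$. Thus $A(S_1\cap S_2)$ is a subset of $A(S_1)$ that avoids the links of $T_1$, and so it does not connect $x$ to $y$. Both $A(S_1)$ and $A(S_2)$ do. Submodularity, applied to $A(S_1)+xy$ and $A(S_2)+xy$, now makes the second inequality of~\eqref{eq:rank} strict, a contradiction.
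\end{proof}

\begin{claim}\label{cl:forest}
The links form a forest.
\end{claim}
\begin{proof}
Call $S$ \emph{acyclic} if $A(S)$ is a forest. Let $S_1$ and $S_2$ be tight and acyclic. By Claim~\ref{cl:full}, the new constraints have at most $\alpha+\beta$ links in total. Equality in~\eqref{eq:rank} then shows that $S_1\cup S_2$ is acyclic.

Suppose that $S$ is a minimal tight set for which $A(S)$ contains a cycle $Z$. For $\lambda\in Z$, the set $S\cap S_\lambda$ is tight and has $\lambda$ as a bridge. It is therefore smaller than $S$, and so it is acyclic. The union of these sets is acyclic, although its links include $Z$. This contradiction shows that all tight sets are acyclic, and the union of all the $S_\lambda$ is a tight set.
\end{proof}

It follows that $\cost(S)$ equals $e(S)$, plus the number of linkless constraints in $S$, minus the number of full constraints in $S$. Replace the three edges of each full constraint $T$ by three edges from $T$ to a new vertex $w_T$. Give $w_T$ capacity $1$, and give each $v\in V(G)$ capacity $|L(v)|-1$. Call the edges of the resulting graph and the linkless constraints \emph{tasks}.

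If $j\geq1$ vertices of $T$ lie in $S$, then the edges of $T$ and the constraint $T$ contribute $j-1$ to $\cost(S)$. Hence no set of vertices contains more tasks than its total capacity. By Hall's theorem, each task can be assigned to one of its vertices without exceeding any capacity. At least two vertices of each full constraint $T$ receive an edge at $w_T$.

Each task now forbids at most one color at its vertex. An instruction to avoid a color that is not defined is void.
\begin{itemize}
\item A vertex $v$ that receives a linkless constraint $K$ avoids $\psi_K(v)$.
\item Let $y$ receive an edge $xy$ of $G$. If this edge is not a link, then $y$ avoids $\gamma(xy)$. If it is the link of $K$, then $y$ waits until $x$ is colored. It avoids $\psi_K(y)$ if $x$ has color $\psi_K(x)$, and it avoids $\gamma(xy)$ otherwise.
\item Let $T=xyz$ be full, where $y$ and $z$ receive edges at $w_T$. Both wait until $x$ is colored. They then avoid, respectively, $\gamma(xy)$ and $\gamma(yz)$ if $x$ hits $y$; $\gamma(yz)$ and $\gamma(xz)$ if $x$ hits $z$ but not $y$; and $\psi_T(y)$ and $\gamma(yz)$ otherwise.
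\end{itemize}
By Claim~\ref{cl:forest}, waiting defines an oriented forest, so the vertices can be colored in a suitable order. The coloring is proper, using (H1) when $x$ hits both $y$ and $z$ in the last rule. It contains no $\psi_K$, since no vertex of $K$ hits another in $\psi_K$.
\end{proof}

\section{Forbidding chorded 6-cycles or chorded 7-cycles}\label{sec:main}

We derive Theorem~\ref{thm:main} from a statement about a precolored cycle. To do so, shrink all lists to size three and draw the graph inside a new, properly precolored $3$-cycle.

\begin{theorem}\label{thm:rooted}
Let $\ell\in\{6,7\}$, and let $G$ be a plane graph without chorded $\ell$-cycles whose outer face is bounded by a cycle $C$. Let $L$ be a $(*,1)$-list assignment with lists of size one on $C$ and of size three elsewhere, such that $G[V(C)]$ is $L$-colorable. Call an edge of $C$ \emph{active} if its ends hit a common vertex not on $C$. If $|C|$ plus the number of active edges is at most five, then $G$ is $L$-colorable.
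\end{theorem}

Throughout this section, $G$ is a counterexample with $|V(G)|+|E(G)|$ minimum. Section~\ref{sub:red} replaces the inside of each $3$-cycle by at most one forbidden coloring. Section~\ref{sub:conf} chooses the constraints, and Section~\ref{sub:dis} verifies the hypothesis of Lemma~\ref{lem:count}. We will often use two observations.
\begin{enumerate}[(O1)]
\item Every apex of an edge of an $(\ell-1)$-cycle of $G$ lies on that cycle.
\item A connected plane graph with $n$ vertices and $e$ edges has only $e-n+1$ inner faces.
\end{enumerate}

\subsection{Reducibility}\label{sub:red}

By minimality, the ends of every edge not in $C$ share a color. So $C$ has no chord, and each vertex of $C$ hits all its neighbors inside $C$.

\begin{claim}\label{cl:C}
No edge of $C$ lies in a $3$-cycle other than $C$.
\end{claim}
\begin{proof}
Otherwise some edge $xy$ of $C$ is active, say with $x$ and $y$ hitting $t$, and so $|C|\le4$. Suppose that a vertex $z$ of $C$ hits $t$ with the third color of $t$. Then $z$ is next to $x$ or $y$ on $C$, giving a second active edge. Hence $|C|=3$ and all three edges are active, a contradiction.

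So we may give $t$ its third color. The path $xty$ splits $G$ into parts bounded by the cycle $xyt$ and by $C-xy+xty$. By (H2), neither $xt$ nor $ty$ is active in either part. Both parts satisfy the hypothesis, and their colorings combine.
\end{proof}

\begin{claim}\label{cl:empty}
If a cycle $D\ne C$ has a vertex inside, then at least $6-|D|$ of its edges have an apex inside $D$.
\end{claim}
\begin{proof}
Otherwise, color $G$ without the vertices inside $D$, and then extend to $\Int_D(G)$, both by minimality.
\end{proof}

\begin{claim}\label{cl:low}
No $3$-cycle contains two vertices of degree three that are not on $C$.
\end{claim}
\begin{proof}
Let $x$ and $t$ be such vertices in the cycle $xty$, and color $G-\{x,t\}$. Each of $x$ and $t$ has a color available. If $y$ hits both, then these colors differ by (H1). Otherwise one of them has two colors available, and we color it last.
\end{proof}

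An $L$-coloring of a $3$-cycle $T\neq C$ is \emph{bad} if it does not extend to $\Int_T(G)$. We call $T$ \emph{loaded} if it has a bad coloring.

\begin{claim}\label{cl:bad}
Every edge of a loaded $3$-cycle $T$ has an apex inside $T$. Moreover, $T$ has only one bad coloring, and in it no vertex of $T$ hits another.
\end{claim}
\begin{proof}
By minimality, a bad coloring makes all three edges of $T$ active in $\Int_T(G)$. With (H2), this proves everything except uniqueness, which we prove by induction on the size of $\Int_T(G)$.

Let $T=xyz$. Choose the apex $t$ of $xy$ inside $T$ so that the cycle $T_{xy}=xyt$ encloses all the other such apexes. Define $T_{yz}$ and $T_{zx}$ likewise. In a bad coloring of $T$, either both $x$ and $y$ hit $t$, or their colors are those of the bad coloring of $T_{xy}$. Indeed, if neither holds, then deleting the inside of $T_{xy}$ makes $xy$ inactive. The coloring then extends to the remaining graph, and afterwards into $T_{xy}$.

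These two possibilities differ at both $x$ and $y$, since in the second neither vertex hits $t$. The same holds for $yz$ and $zx$. So two distinct bad colorings of $T$ differ at all three vertices, and $T_{xy}$, $T_{yz}$, $T_{zx}$ are all loaded. Take apexes $s_1,s_2,s_3$ of $xy,yz,zx$ inside these three cycles, and an apex $s$ of $xt$ inside $T_{xy}$. A vertex inside one of these cycles is not adjacent to the opposite vertex of $T$. Hence $xs_1ys_2zs_3$ and $xstys_2zs_3$ are cycles of lengths six and seven with the chord $xy$, a contradiction.
\end{proof}

Let $G_0$ be obtained from $G$ by deleting all vertices inside $3$-cycles other than $C$. From now on, a \emph{triangle} is a $3$-cycle of $G_0$ other than $C$. Every triangle bounds an inner face of $G_0$, and so $G_0$ has no $K_4$ by Claim~\ref{cl:C}. It suffices to color $G_0$ while avoiding the bad coloring of each loaded triangle.

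\subsection{Configurations}\label{sub:conf}

A \emph{cluster} is a maximal union of triangles that is connected through shared edges. A \emph{polygon} is a union of triangles forming a disc with all its vertices on the boundary. Polygons are chordal graphs. Those with at most six vertices are the single triangle and the following.
\begin{itemize}
\item The \emph{diamond} consists of two triangles.
\item The \emph{gem} and the \emph{sun} consist of a \emph{central} triangle with \emph{corner} triangles on two or three of its edges, respectively.
\item The \emph{fan} is a vertex $v$ joined to all vertices of a path $v_1\dots v_5$. The \emph{zigzag} has vertices $v_1,\dots,v_6$, with $v_iv_j$ an edge when $1\le|i-j|\le2$. These two are the \emph{strips}. The triangles of a strip are $T_1,T_2,T_3,T_4$ in order, with $v_1\in T_1$, and $T_2\cap T_3$ is its \emph{middle edge}.
\end{itemize}
A \emph{hub} is a vertex all of whose faces in $G_0$ are triangles. The wheel $W_k$ consists of a hub $w$ of degree $k$ and its \emph{rim} cycle. The graph $W_4^+$ is $W_4$ with rim $abcd$ and a further triangle $abt$. The graph $O^-$, an octahedron minus an edge, has a rim $paqb$ and two adjacent hubs $u$ and $w$, where $u$ is joined to $p,a,q$ and $w$ is joined to $p,b,q$.

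\begin{claim}\label{cl:clusters}
Every cluster is a polygon with at most $\ell-1$ vertices, or $W_4$, or, when $\ell=7$, one of $W_5$, $W_4^+$, and $O^-$. It is an induced subgraph of $G_0$, except that $v_1v_6$ may be an edge in the case of a zigzag. A cluster with five vertices has at most one loaded triangle. In a cluster with $\ell-1$ vertices, only the central triangle of a sun can be loaded.
\end{claim}
\begin{proof}
Every polygon has at most $\ell-1$ vertices. Let $P$ be a maximal polygon in a cluster with no hub. Two vertices at distance two in $P$ are not adjacent in $G_0$, since otherwise their common neighbor in $P$ would be a hub. The only pair at a larger distance is $v_1,v_6$ in a zigzag, and an edge $v_1v_6$ forms no triangle with edges of $P$. By maximality, a further triangle on an edge of $P$ would have all its vertices in $P$. Hence $P$ is the whole cluster.

A hub has degree between $4$ and $\ell-2$, and its rim has no chord because $G_0$ has no $K_4$. Every edge of $W_{\ell-2}$ lies on a Hamiltonian cycle of that wheel, so by (O1) such a wheel is a whole cluster. Otherwise $\ell=7$, and the cluster is $W_4$ or contains $W_4^+$. Every edge of $W_4^+$ except $ab$ lies on a Hamiltonian cycle of $W_4^+$. The only further edges possible on its vertices are $tc$ and $td$, and (O2) excludes having both. Either one gives $O^-$, whose rim edges all lie on Hamiltonian cycles. So (O1) shows that the cluster is $W_4^+$ or $O^-$.

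By Claim~\ref{cl:bad} and (O1), no edge of a loaded triangle lies on an $(\ell-1)$-cycle of $G_0$. This gives the last statement. The gem and $W_4$ have a Hamiltonian cycle containing distinct edges from all their triangles. Two loaded triangles would extend it to a chorded $6$-cycle and a chorded $7$-cycle.
\end{proof}

We now delete the hubs of all clusters $W_5$, $W_4^+$, and $O^-$, which we call \emph{reduced} clusters. Let $G_1$ be the resulting graph. To \emph{double} a rim edge means to make it a constraint that forbids both its ends to hit the hub next to it. By (H2), this is a constraint in the sense of Section~\ref{sec:count}.
\begin{itemize}
\item In $W_5$, at most $2\cdot2\cdot1=4$ triples of rim vertices have three different colors $\gamma$ on their spokes. Double one rim edge within each such triple. Then some color of the hub remains available.
\item In $W_4^+$, double $bc$ and $da$. Then at most two vertices hit the hub.
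\item In $O^-$, double $pa$ and $pb$. Then each of $u$ and $w$ has a color available. If $q$ hits both, these colors differ by (H1). Otherwise one of them has two colors available.
\end{itemize}
Thus any coloring of $G_1$ that respects the doubled edges extends to $G_0$. No doubled edge lies in a triangle of $G_1$. Also, every reduced cluster has a rim edge that is not doubled and lies in no triangle of $G_1$.

Next, paint the triangles of $G_1$ black and white. A diamond cluster is \emph{thin} if neither of its triangles is loaded and an end of their shared edge has degree three in $G_0$.
\begin{itemize}
\item Single triangles, including $abt$ in $W_4^+$, are black.
\item A thin diamond has one black and one white triangle. Any other diamond has two black triangles.
\item In a gem or sun with a loaded central triangle, that triangle is black and the corners are white. In any other gem or sun, the corners are black and the central triangle is white.
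\item In a strip, $T_1$ and $T_3$ are black, while $T_2$ and $T_4$ are white.
\item In $W_4$, black and white alternate, and a loaded triangle is black.
\end{itemize}
By Claim~\ref{cl:clusters}, all loaded triangles are black. \emph{Our constraints are the doubled edges and the black triangles}, where a loaded triangle forbids its bad coloring.

Before counting, we show that the larger clusters admit almost no short paths around them. A \emph{detour} of a cluster $K$ is a path in $G_0$ of length at least two that meets $K$ exactly in its two ends.

\begin{claim}\label{cl:detour}
Let $\ell=7$, and let $K$ be a reduced cluster, a strip, or a gem or sun with a loaded central triangle. Then $K$ has no detour of length at most four, and no detour of length five with ends adjacent in $K$. The only possible exceptions are detours $v_2pv_4$ of a fan, and detours from $v_1$ to $v_6$ of a zigzag.
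\end{claim}
\begin{proof}
The ends of a detour are not hubs. A detour of length two with ends adjacent in $K$ would form a triangle of $K$. For the remaining cases we give a path between the two ends, of length four if they are adjacent in $K$ and of length five otherwise. Each path below can be shortened three times in succession by skipping one vertex. So it, or one of its shortenings, closes the detour to a chorded $7$-cycle. Pairs of ends are listed up to symmetry, and $i$ stands for $v_i$.
\[
\begin{array}{ll}
W_5\text{ with rim }12345: & 154w2,\ \ 12w543;\\
W_4^+: & tbcwa,\ \ adcwb,\ \ abcwd,\ \ cbawd,\ \ tbadwc,\ \ atbwdc;\\
O^-: & pwuqa,\ \ pauwbq,\ \ aupwqb;\\
\text{fan}: & v4321,\ \ v5432,\ \ 1v432,\ \ 21v43,\ \ 12v543,\ \ 123v54,\ \ 1234v5;\\
\text{zigzag}: & 13542,\ \ 12453,\ \ 24653,\ \ 21354,\ \ 123564,\ \ 123465,\ \ 213465.
\end{array}
\]
For a loaded central triangle $xyz$, let $s$ denote an apex, inside $xyz$, of the edge into which it is inserted. For the ends $x,y$, we may assume that $xz$ carries a corner $xzt$, and we use $xtzsy$. For an end $a$ of a corner $xya$, we may assume that $yz$ carries a corner $yzt$. Here we use $ayszx$, $axsytz$, and $axsyzt$; for the ends $a,y$, exchange $x$ and $y$ in the first path.

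Two pairs remain. For $v_2,v_4$ in a fan, the paths $21v34$ and $2v34$ exclude detours of lengths three and four. For the middle edge of a strip, each half of the strip has paths of lengths two and three between its ends. This excludes detours of lengths five and four. A detour of length three forms, with the middle edge, a $4$-cycle that has one half of the strip inside. By Claim~\ref{cl:empty}, some edge of the detour has an apex inside this cycle. Inserting that apex and returning through the other half gives a chorded $7$-cycle.
\end{proof}

\subsection{Discharging}\label{sub:dis}

Compute $\cost$ in $G_1$. Put $\theta(S)=|C|$ if $V(C)\subseteq S$, and $\theta(S)=2$ otherwise. We will prove that
\begin{equation}\label{eq:goal}
\cost(S)\le 2|S|-\theta(S)\qquad\text{for every nonempty }S\subseteq V(G_1).
\end{equation}
This suffices. The corresponding function $\cost'$ of $G_1-E(C)$ is supermodular and vanishes on subsets of $V(C)$. Hence
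\[
\cost'(S)\le\cost'(S\cup V(C))=\cost(S\cup V(C))-|C|\le2|S\setminus V(C)|.
\]
Lemma~\ref{lem:count} then colors $G_1$, and this coloring extends to $G$.

Assume from now on that~\eqref{eq:goal} fails.

\begin{claim}\label{cl:H}
There is a set $S$ violating~\eqref{eq:goal} such that $H=G_1[S]$ has these properties:
\begin{enumerate}[(a)]
\item $H$ is $2$-connected;
\item if a vertex has degree two in $H$, then its edges both lie in $C$ or are both doubled;
\item no vertex of $G_1-S$ has three neighbors in $S$.
\end{enumerate}
\end{claim}
\begin{proof}
Start with a minimal violating set; it has more than one vertex. Deleting a vertex of degree at most two lowers the cost by at most two, unless its two edges are doubled. So minimality gives (b), and there is no vertex of degree less than two. The cost is additive over blocks, and $C$ cannot be split between blocks, so minimality also gives (a).

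Now add, one at a time, vertices with $d\ge3$ neighbors in the current set. If the new vertex completes $j$ constraints, then $r$ grows by at most $\min(d,2j)$. So the cost grows by at least $d+j-\min(d,2j)\ge2$. The set remains violating, and (a) and (b) are preserved.
\end{proof}

Fix such a set $S$. From here on, faces are faces of $H$. Each triangle contained in $H$ is an inner face. By (b), we have:
\begin{enumerate}[(O3)]
\item If $x,u,y$ are consecutive on an inner face of length at least four and $xu\notin E(C)$, then $x$ and $y$ are not adjacent.
\end{enumerate}
Indeed, otherwise $xuy$ is a triangle in which $u$ has degree two.

Let $B$ be the subgraph formed by the black triangles and doubled edges of $H$. A \emph{region} is a face of $B$ that is not a black triangle. It is made up of faces of $H$. A region is \emph{inner} if it does not contain the outer face, and we let $\rho$ be the number of inner regions. A \emph{piece} is a maximal set of triangles of $H$ that is connected through shared edges.

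Suppose that $H$ has $n_1$ black triangles and $n_2$ doubled edges, and that $n_3$ pieces consist of two black triangles. Then $B$ has $3n_1+n_2-n_3$ edges and $n_1+\rho$ inner faces. Therefore $m(S)-r(S)=-n_1+n_3+\rho$. Euler's formula for $H$ gives $2|S|-e(S)=4+\sum_f(|f|-4)/2$.

Give each face $f$ that is not a triangle, including the outer face, the charge $(|f|-4)/2$. Give each piece $+\frac12$ for each black triangle and $-\frac12$ for each white triangle, except that a piece with two adjacent black triangles gets charge $0$. Combining the formulas above,
\begin{equation}\label{eq:charge}
2|S|-\cost(S)=4+(\text{total charge})-\rho.
\end{equation}

A piece with negative charge is \emph{needy}. By (b), no piece of a thin diamond or of $W_4$ is needy. So a needy piece is one of the following:
\begin{itemize}
\item a single white triangle, with charge $-\frac12$;
\item for $\ell=7$, a black triangle with two white neighbors, with charge $-\frac12$;
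\item for $\ell=7$, a sun with three white corners, with charge $-1$.
\end{itemize}
An edge of a needy piece is \emph{free} if it lies in no black triangle of $H$. The three types have three, four, and six free edges. An inner face is \emph{long} if its length is at least $\ell$. An inner face $v_2v_3v_4p$ is \emph{special} if $v_2,v_3,v_4$ belong to a fan in which $\{T_2,T_3,T_4\}$ is a piece.

\begin{claim}\label{cl:free}
The face across a free edge is the outer face, a long face, or a special face.
\end{claim}
\begin{proof}
Let $f$ be an inner face with $4\le|f|<\ell$ across a free edge of a needy piece in the cluster $K$.

First let $K$ be a gem or sun with black corners. The piece is the central triangle $xyz$, no other vertex of $K$ is in $S$, and we may take $xy$ on $f$. If $z$ lies on $f$, then by (O3) it has distance at least three from both $x$ and $y$ along $f$. This gives $|f|\ge7$, so $z$ is not on $f$. Now $K$ has paths of lengths two and three from $x$ to $y$ through $z$. They give a chorded $\ell$-cycle unless $\ell=7$ and $|f|=4$. In that case, if both $xz$ and $yz$ carry corners, we use the path of length four through them. Otherwise $xy$ carries a corner, whose third vertex is inside $f$. By Claim~\ref{cl:empty}, a second edge of $f$ has an apex inside $f$. This gives a path of length four from $x$ to $y$, which the path of length three closes to a chorded $7$-cycle.

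In the remaining cases $\ell=7$ and Claim~\ref{cl:detour} applies to $K$. If $K$ is a zigzag, then $v_1\notin S$. This is clear if the piece contains $T_2$. If the piece is $\{T_4\}$, then $v_3\notin S$ and $v_4,v_5\in S$, and we apply (c) to $v_3$.

Thus $f$ consists of edges of $K$ and detours. It is not a cycle of the chordal graph $K$, by (O3). So $K$ is a fan, and $f$ consists of a detour $v_2pv_4$ and a path of $K$. By (O3) this path is induced, so it is $v_2v_3v_4$ or $v_2vv_4$. As $v,v_2,v_4\in S$, property (c) gives $v_3\in S$. Hence the piece is $\{T_2,T_3,T_4\}$. The edge $vv_4$ then lies in two triangles of $H$, so $f$ is special.
\end{proof}

There is only one discharging rule.
\begin{enumerate}[(R)]
\item The outer face and each long face send $\frac16$ across each of their free edges to the needy piece on the other side.
\end{enumerate}
A free edge on a special face is the edge $v_2v_3$ of a piece with four free edges. So by Claim~\ref{cl:free}, every piece ends with nonnegative charge. A long face $f$ keeps at least $|f|/3-2\ge0$, so no inner face ends with negative charge. We now find one unit of charge for each inner region.

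\begin{claim}\label{cl:needy}
If an inner region $R$ contains a white triangle of a needy piece, then the faces in $R$ keep a total charge of at least one.
\end{claim}
\begin{proof}
The faces across the free edges of such a triangle lie in $R$. They are distinct, by (a) and (b).

Let $\ell=6$. Suppose that $R$ contains $x\ge1$ needy pieces, adjacent to $y$ long faces. Each piece is a single triangle adjacent to three of these faces. The adjacencies form a simple bipartite planar graph, so $3x\le2(x+y)-4$. The long faces therefore keep at least $y-x/2\ge2$.

Let $\ell=7$. A long face keeps at least $\frac13$. It keeps at least $\frac23$ if its length is at least eight, and at least $\frac12$ if one of its edges is not free.

Suppose that $R$ contains a special face $v_2v_3v_4p$. Consider a cycle of $G_0$ of length at most four that contains $v_2p$ but not $pv_4$. Follow it from $p$, away from $v_2$, to its first vertex in the fan. If this vertex is not $v_2$, then prefixing $v_2$ gives a detour excluded by Claim~\ref{cl:detour}. If it is $v_2$, then prefixing $v_4$ does. So there is no such cycle, and the same holds with $v_2$ and $v_4$ exchanged. In particular, $v_2p$ and $pv_4$ lie in no triangle and are not doubled. They are not in $C$ either, because $R$ is inner. By (b), the faces across these two edges are distinct. Both lie in $R$, have length at least five, and have an edge that is not free. Each therefore keeps at least $\frac12$.

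So assume that $R$ has no special face. We are done if it has three long faces. Otherwise it has exactly two, $f_1$ and $f_2$, and each white triangle of a needy piece in $R$ has exactly two free edges, one on each. Call the common end of these two edges their \emph{tip}. We are done if both faces keep $\frac12$, so let $f_1$ be a $7$-face with all edges free. Since $7$ is odd, some vertex of $f_1$ is the tip of one incident edge of $f_1$ but not of the other. Both ends of the latter edge are tips, so this edge is a chord of $f_2$. Hence $|f_2|\ge8$, and the two faces keep at least $\frac13+\frac23$.
\end{proof}

\begin{claim}\label{cl:rest}
Let $R$ be an inner region that contains no white triangle of a needy piece. Then $R$ is the central triangle of a sun with three black corners in $H$, or $R$ contains a face of length at least six, or $R$ contains two $5$-faces.
\end{claim}
\begin{proof}
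Suppose not. White triangles do not share edges, so $R$ contains faces that are not triangles. Call them \emph{open}. They have length four or five, and at most one has length five. No open face contains an edge of $C$, since $R$ is inner.

No open face contains an edge of a reduced cluster either. By Claim~\ref{cl:detour} and (O3), such a face would be bounded by the rim. Some rim edge is not in $B$, and the face across it would be open and bounded by the rim as well. Then $H$ would be a cycle and one of these two faces would be the outer face.

Consequently, all vertices on open faces have degree at least three. Across each edge of an open face lies a triangle or another open face. By (O3), the third vertex of such a triangle is not on the face. By (O2), no vertex of $H$ is adjacent to all vertices of an open face. Finally, two adjacent open faces meet only in one edge. Indeed, one of them is a $4$-face, so a further common vertex is adjacent to an end $x$ of the common edge. Then either $x$ has degree two, or the other face contradicts (O3). Two adjacent open faces thus form a chorded $6$-cycle or a chorded $7$-cycle, according to their lengths.

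\smallskip\noindent\emph{Case 1: $\ell=6$.} No two open $4$-faces are adjacent, so an open $4$-face has at least three edges on triangles. Their third vertices are not all equal, which gives a chorded $6$-cycle. Hence the only open face is a $5$-face. A triangle next to it gives a chorded $6$-cycle.

\smallskip\noindent\emph{Case 2: $\ell=7$.} An open $5$-face is adjacent to no open face, so all its edges lie on triangles. Their third vertices are not all equal, which gives a chorded $7$-cycle. So all open faces are $4$-faces.

Suppose that two of them are adjacent. A maximal edge-connected set of open faces borders some triangle. So we can choose adjacent open faces $f=xtt'p$ and $g=ytt'q$ such that an edge of the $6$-cycle $Z=xtyqt'p$ lies on a triangle. By (O1) this triangle has its vertices on $Z$, and by (O3) it contains $xy$ or $pq$. By symmetry $xy$ is an edge. Then $xty$ is a triangle and $t$ has degree three in $H$.

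Let $h$ be the face across $xp$ from $f$. If $h$ is a triangle, then by (O1) and (O3) it is $xpy$ or $xpq$. In the latter case $f$, $g$, $xty$, $pt'q$, $xpq$, and $xyq$ are six inner faces on six vertices and ten edges, contrary to (O2). If $h$ is open, then (O1) puts the apex $y$ of $xt$ on the $6$-cycle around $f$ and $h$. By (O3), $y$ is next to $x$ on $h$. In either case $x$ has degree three in $H$.

By (O1), each of $f$, $g$, and $h$ has at most one edge with an apex inside it if it is a $4$-face. Each of $xty$ and $h$ has at most two such edges if it is a triangle. By Claim~\ref{cl:empty}, none of these faces has a vertex of $G$ inside. So $x$ and $t$ have degree three in $G$, contrary to Claim~\ref{cl:low}.

Hence every open face $f$ has all four edges on triangles. Three distinct third vertices would give a chorded $7$-cycle, and no vertex is adjacent to all of $f$. So we can write $f=paqb$ with triangles $pau$, $aqu$, $pbw$, and $bqw$, where $u\ne w$. Every edge of $f$ lies on one of the $6$-cycles $pauqbw$ and $puaqwb$. By (O1) and Claim~\ref{cl:empty}, there is no vertex of $G$ inside $f$ or inside these four triangles. Thus $a$ has degree three in $G$.

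It follows that $pau$ and $aqu$ do not form a diamond cluster with two black triangles. So one of them, say $aqu$, is white. Let $h$ be the face across $qu$ from it. If $h$ is a triangle, then (O1) and (O3) leave only $b$ and $w$ as its third vertex. The edge $qb$ already lies on two other faces. An edge $uw$ would give seven inner faces on six vertices and eleven edges, contrary to (O2). So $h$ is open and has the same form as $f$. Since $a$ is the third vertex for the edge $qu$ of $h$, it is also the third vertex for a neighboring edge, which must be $up$. As before, $u$ has degree three in $G$. Now $a$ and $u$ contradict Claim~\ref{cl:low}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rooted}]
The faces of a region as in Claim~\ref{cl:rest} send no charge, and a sun with three black corners has charge $1$. So Claims~\ref{cl:needy} and~\ref{cl:rest} provide a separate unit of charge for each inner region. By~\eqref{eq:charge}, the integer $2|S|-\cost(S)$ is at least $4$ plus the final charge of the outer face.

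If $V(C)\not\subseteq S$, the outer face keeps at least $-1$, and so $2|S|-\cost(S)\ge3>\theta(S)$. If $V(C)\subseteq S$, then the outer face is $C$, which has no free edge by Claim~\ref{cl:C}. Hence
\[
2|S|-\cost(S)\ge\Bigl\lceil 2+\frac{|C|}{2}\Bigr\rceil\ge|C|=\theta(S),
\]
because $|C|\le5$. Both cases contradict the choice of $S$. So~\eqref{eq:goal} holds, and $G$ is $L$-colorable.
\end{proof}

\section{Conclusion}

We have neither proved nor disproved that every planar graph is $(3,1)$-choosable. Lemma~\ref{lem:count} cannot settle this question by itself. Since $r(S)\le2m(S)$ and $r(S)\le|S|-1$, we always have $\cost(S)\ge e(S)-(|S|-1)/2$. So its hypothesis fails for every triangulation on at least twelve vertices with lists of size three, whatever constraints are chosen. The next cases to consider are planar graphs without chorded $5$-cycles and planar graphs without $8$-cycles.

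\end{document}
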